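\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\epc}{Claim~\theclaim\ follows.\medskip}

\title{\bf\Large Connected greedy edge colouring with $\Delta+1$ colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An order of the edges of a graph is \emph{connected} if each edge
  after the first shares an end with an earlier one. We prove that
  every connected simple graph of maximum degree $\Delta$ has a
  connected order on which the greedy edge colouring algorithm uses at
  most $\Delta+1$ colours. This answers a question of Mota, Rocha and
  Silva, previously settled for $\Delta\leq 3$ by Bonamy et al. More
  generally, a connected multigraph has a connected order that gives
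  an optimal edge colouring whenever its chromatic index exceeds
  $\Delta$. For simple graphs, we also show that $\Delta$ colours are
  enough when no two vertices of degree $\Delta$ are adjacent.
\end{abstract}

\section{Introduction}

Multigraphs in this paper are finite, have no loop, and have at least
one edge. A \emph{graph} is a multigraph without parallel edges. A
\emph{$k$-edge-colouring} of a multigraph $G$ is a map from $E(G)$ to
$\{1,\dots,k\}$ that gives different colours to edges with a common
end. The least $k$ for which such a map exists is the \emph{chromatic
index} $\chi'(G)$. It is at least the maximum degree $\Delta(G)$, and
for graphs it is never much larger.

\begin{theorem}[see \cite{V64,F73}]
  \label{th:vizing}
  Every graph $G$ satisfies $\chi'(G)\leq\Delta(G)+1$. If the vertices
  of degree $\Delta(G)$ induce a forest, then $\chi'(G)=\Delta(G)$.
\end{theorem}

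A graph with $\chi'(G)=\Delta(G)+1$ is said to be of \emph{class~2}.

Given an order of $E(G)$, the \emph{greedy algorithm} visits the edges
one by one and gives each of them the least positive integer that does
not yet appear at either of its ends. Some order makes it optimal:
just list the colour classes of an optimal colouring one after the
other. Such an order jumps from one part of $G$ to another, and it is
natural to ask what remains possible without jumps. An order of $E(G)$
is \emph{connected} if each edge after the first shares an end with an
earlier edge. For connected $G$, we write $\chi'_c(G)$ for the least
number of colours that the greedy algorithm uses on a connected order.
This is the value on the line graph of $G$ of the corresponding
parameter $\chi_c$ for vertex colouring. Benevides et al.\ proved that
$\chi_c$ exceeds the chromatic number $\chi$ by at most one, which has
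the following consequence.

\begin{theorem}[see \cite{BCD14}]
  \label{th:plusone}
  Every connected multigraph $G$ satisfies
  $\chi'(G)\leq\chi'_c(G)\leq\chi'(G)+1$.
\end{theorem}

Connected orders for vertex colouring were studied by Hertz and de
Werra~\cite{HW89} and by Babel and Tinhofer~\cite{BT94}, who found a
graph with $\chi_c>\chi$. Le and Trotignon~\cite{LT18} described the
claw-free graphs in which every connected order of every connected
induced subgraph is optimal. They also gave a claw-free graph with no
optimal connected order. Beaudou et al.~\cite{BBD23} observed that this
example is the line graph of a multigraph, and proved that
$\chi_c=\chi$ for all connected perfect graphs.

Theorems~\ref{th:vizing} and~\ref{th:plusone} each allow one extra
colour, so together they give $\chi'_c(G)\leq\Delta(G)+2$ for every
connected graph. Mota, Rocha and Silva~\cite[Question~3]{MRS20} asked
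whether this value is ever attained. In other words, they asked whether
Vizing's bound $\Delta+1$ holds for connected orders. Bonamy,
Groenland, Muller, Narboni, Pek\'arek and Wesolek obtained the
following results, and restated the general question
as~\cite[Problem~1]{BGM21}.

\begin{theorem}[see \cite{BGM21}]
  \label{th:bonamy}
  Let $G$ be a connected graph. If $G$ is bipartite, then
  $\chi'_c(G)=\chi'(G)$. If $\Delta(G)\leq 3$, then
  $\chi'_c(G)\leq 4$. Moreover, there is a connected graph $H$ with
  $\Delta(H)=\chi'(H)=3$ and $\chi'_c(H)=4$.
\end{theorem}

They also proved that for each fixed $\Delta\geq 4$, deciding whether
$\chi'_c=\chi'$ is NP-hard among graphs whose maximum degree and
chromatic index both equal $\Delta$. As far as we know, $\Delta+2$ has
remained the best general bound for every $\Delta\geq 4$.

\subsection*{The main result}

We answer the question for all $\Delta$, and we allow parallel edges.

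\begin{theorem}
  \label{T1}
  Every connected multigraph $G$ satisfies
  \[
    \chi'_c(G)\leq\max\{\chi'(G),\,\Delta(G)+1\}.
  \]
  In particular, every connected graph $G$ satisfies
  $\chi'_c(G)\leq\Delta(G)+1$, and every connected graph of class~2
  satisfies $\chi'_c(G)=\chi'(G)$.
\end{theorem}

The term $\Delta(G)+1$ cannot be dropped, because of the graph $H$ of
Theorem~\ref{th:bonamy}. Any upper bound on $\chi'$ that is at least
$\Delta+1$ now holds for $\chi'_c$ too. This applies to Vizing's bound
$\Delta+\mu$ for multigraphs of maximum edge multiplicity
$\mu$~\cite{V64}, and to Shannon's bound $\lfloor 3\Delta/2\rfloor$
when $\Delta\geq 2$~\cite{S49}. We also give a condition under which
no extra colour is needed.

\begin{theorem}
  \label{T2}
  If $G$ is a connected graph in which no two vertices of degree
  $\Delta(G)$ are adjacent, then $\chi'_c(G)=\Delta(G)$.
\end{theorem}

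Both theorems come from a statement about precoloured edges. Let $S$ be
a non-empty set of edges of $G$ and let $\pi$ be a map from $S$ to
$\{1,\dots,k\}$. An \emph{extension} of $\pi$ is a $k$-edge-colouring
of $G$ that agrees with $\pi$ on $S$. A \emph{completing order} for
$\pi$ is an order of $E(G)\setminus S$ such that:
\begin{itemize}
\item Each edge shares an end with an edge of $S$ or with an earlier
  edge.
\item When $S$ is coloured by $\pi$ and the greedy algorithm colours
  the other edges in this order, it uses no colour larger than $k$.
\end{itemize}

\begin{theorem}
  \label{T3}
  Let $G$ be a connected multigraph and $k$ a positive integer. Suppose
  that one of the following holds.
  \begin{enumerate}[label=(\alph*)]
  \item\label{hyp:a} $\Delta(G)<k$.
  \item\label{hyp:b} $G$ is a graph and no two vertices of degree $k$
    are adjacent.
  \end{enumerate}
  Let $S\subseteq E(G)$ be non-empty. Then every map
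  $\pi\colon S\to\{1,\dots,k\}$ that has an extension has a completing
  order.
\end{theorem}

Our point of view resembles that of Le and Trotignon~\cite{LT18}. They treat a
connected order as an orientation with a single source, examine the
cutsets of an extremal example, and carry information from one place to
another along paths on which two colours alternate. They do this to
describe the orders that fail, and we do something similar to build one that succeeds.
From Bonamy et al.~\cite{BGM21} we take the idea of choosing a colouring
that maximises a set of reachable vertices, and of enlarging this set by
Kempe changes. Our notion of reachability is the case $i=1$ of their
$i$-reachability, which they study for $i=\Delta$. The fans of
Lemma~\ref{l:fan} are those of Vizing~\cite{V64}.

The new step is Lemma~\ref{l:gap}. Colour~1 never appears on the cut
between the reachable vertices and the others. This lets us pass a
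single uncoloured edge from one place in the cut to another, along paths
that alternate between colour~1 and smaller and smaller colours, until
the cut can be crossed. No edge between reachable vertices is ever
recoloured.

\section{Some properties of stuck colourings}
\label{S:2}

In this section and the next, we fix a connected multigraph $G$, an
integer $k$, a non-empty set $S\subseteq E(G)$ and a map
$\pi\colon S\to\{1,\dots,k\}$ that has an extension. We do not
assume~\ref{hyp:a} or~\ref{hyp:b}. Let $R$ be the set of ends of the
edges of $S$.

A \emph{partial colouring} is a $k$-edge-colouring of a multigraph
obtained from $G$ by deleting some edges, possibly none. The deleted
edges are \emph{uncoloured}. A vertex \emph{misses} a colour if no edge
at this vertex has that colour, and otherwise the colour is
\emph{present} at the vertex.

Let $\varphi$ be an extension of $\pi$. For a vertex $v$, let
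$m_\varphi(v)$ be the least positive integer that is not present at $v$
(it may be $k+1$). We define a digraph $D_\varphi$ on $V(G)$ as follows.
An edge $e$ with ends $u$ and $v$ gives an arc from $u$ to $v$ when
$\varphi(e)<m_\varphi(u)$, that is, when all of $1,\dots,\varphi(e)$ are
present at $u$. So an edge gives zero, one or two arcs. Let $A(\varphi)$
be the set of vertices that can be reached from $R$ by a directed path
of $D_\varphi$. Note that $R\subseteq A(\varphi)$.

\begin{lemma}
  \label{l:order}
  If some extension $\varphi$ of $\pi$ satisfies $A(\varphi)=V(G)$, then
  $\pi$ has a completing order.
\end{lemma}

\begin{proof}
  Number the vertices $v_1,\dots,v_n$ so that each $v_i\notin R$ is the
  head of an arc whose tail is some $v_j$ with $j<i$. We list the edges
  of $E(G)\setminus S$ in two stages.

  In the first stage, we visit $v_1,\dots,v_n$ in turn. At $v_i$, we
  consider the edges at $v_i$ that $\varphi$ colours
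  $1,2,\dots,m_\varphi(v_i)-1$, in this order, and we append each of them
  to the list unless it is in $S$ or already listed. When the visit of
  $v_i$ begins, $v_i$ is an end of an edge that is in $S$ or already
  listed. This is clear if $v_i\in R$, and otherwise the edge that gives
  the arc from $v_j$ to $v_i$ was considered at $v_j$. So the list is
  connected in the required sense.

  By induction along the list, the greedy algorithm gives colour
  $\varphi(e)$ to each edge $e$ of the first stage. Indeed, the edges
  coloured before $e$ have their colours in $\varphi$, so $\varphi(e)$ is
  available, and each smaller colour already appears at the vertex being
  visited.

  In the second stage, we append the remaining edges by non-decreasing
  value of $\varphi$. Every vertex is an end of an edge of $S$ or of the
  first stage, so the list stays connected. We show by induction that each
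  edge $e$ of the second stage receives a colour at most $\varphi(e)$. Let
  $f$ be an edge that shares an end with $e$ and is coloured before $e$.
  If $f$ is in $S$ or in the first stage, its colour is
  $\varphi(f)\neq\varphi(e)$. Otherwise its colour is at most
  $\varphi(f)$, and $\varphi(f)<\varphi(e)$. Hence $\varphi(e)$ is
  available for $e$.
\end{proof}

An extension $\varphi$ of $\pi$ is \emph{stuck} if $|A(\varphi)|$ is
maximum among all extensions of $\pi$ and $A(\varphi)\neq V(G)$. Until the
end of Section~\ref{S:3}, $\varphi$ denotes a stuck extension. We set
$A=A(\varphi)$ and $B=V(G)\setminus A$.

An edge is \emph{inner} if both of its ends are in $A$, and it is a
\emph{boundary edge} if exactly one is. For a boundary edge $e$, we write
$a(e)$ for its end in $A$ and $b(e)$ for its end in $B$. The \emph{level}
of $e$ is
\[
  \ell(e)=m_\varphi(a(e)).
\]
The sets $A$ and $B$ and the levels always refer to $\varphi$, even when
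we consider other colourings.

\begin{lemma}
  \label{l:level}
  Every boundary edge $e$ satisfies $1\leq\ell(e)<\varphi(e)$. In
  particular, $\varphi$ gives colour~1 to no boundary edge.
\end{lemma}

\begin{proof}
  No arc of $D_\varphi$ goes from $A$ to $B$, so $\varphi(e)\geq\ell(e)$.
  Equality is impossible because $a(e)$ misses $\ell(e)$.
\end{proof}

\begin{lemma}
  \label{l:cross}
  No $k$-edge-colouring of $G$ agrees with $\varphi$ on all inner edges and
  gives colour $\ell(e)$ to some boundary edge $e$.
\end{lemma}

\begin{proof}
  Suppose that $\psi$ is such a colouring. The edges of $S$ are inner, so
  $\psi$ is an extension of $\pi$. Let $v\in A$. By Lemma~\ref{l:level}, the
  edges at $v$ that $\varphi$ colours $1,\dots,m_\varphi(v)-1$ are inner, so
  they have the same colours in $\psi$. It follows that every arc of
  $D_\varphi$ with its tail in $A$ is an arc of $D_\psi$, and therefore
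  $A\subseteq A(\psi)$. It also follows that all of $1,\dots,\ell(e)$ are
  present at $a(e)$ in $\psi$. So $e$ gives an arc of $D_\psi$ from $a(e)$
  to $b(e)$. Hence $|A(\psi)|>|A|$, contrary to the choice of $\varphi$.
\end{proof}

Let $\psi$ be a partial colouring, let $c\in\{2,\dots,k\}$ and let $x\in B$.
Consider the multigraph with vertex set $B$ formed by the edges that have
both ends in $B$ and have colour $1$ or $c$ in $\psi$. Its component
containing $x$ is the \emph{$c$-chain} of $x$. An \emph{exit} of this chain
is a boundary edge of colour $c$ with an end in the chain. To \emph{switch}
the chain is to uncolour its exits and then exchange colours $1$ and $c$ on
its edges. A switch gives no new colour to an edge with an end in $A$, and it
does not affect the colours other than $1$ and~$c$.

\begin{lemma}
  \label{l:switch}
  Let $\psi$ be a partial colouring in which no boundary edge has colour~1.
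  Let $c\in\{2,\dots,k\}$, let $x\in B$ miss $1$ or $c$, and let $P$ be the
  $c$-chain of $x$. Then $P$ has at most one exit, and switching $P$ yields a
  partial colouring $\psi'$ such that:
  \begin{enumerate}[label=(\arabic*)]
  \item\label{sw:1} A vertex of $P$ that misses one of the colours $1,c$ in
    $\psi$ misses the other one in $\psi'$.
  \item\label{sw:2} If $f$ is an exit of $P$, then $b(f)$ misses $1$ in
    $\psi'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The chain $P$ is connected, has maximum degree at most~2, and $x$ has
  degree at most~1 in it. So $P$ is a path with $x$ as an end. Let $z$ be its
  other end, where $z=x$ if $P$ has no edge. An internal vertex of $P$ has an
  edge of colour $c$ in $P$, so it is not incident with an exit. If $P$ has an
  edge, then $x$ is not incident with an exit either, because only one edge at
  $x$ has colour $1$ or $c$. So every exit is incident with $z$, and there is
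  at most one.

  Uncolour the exit if there is one. Since no boundary edge has colour~1,
  every edge of colour $1$ or $c$ that meets $P$ is now an edge of $P$.
  Exchanging the two colours on $P$ therefore keeps the colouring proper, and
  it exchanges the roles of $1$ and $c$ at every vertex of $P$. This
  gives~\ref{sw:1}. It also gives~\ref{sw:2}, because $b(f)$ misses $c$ once
  $f$ is uncoloured.
\end{proof}

\section{Forbidden structures of stuck colourings}
\label{S:3}

We keep the notation of Section~\ref{S:2}. A pair $(\psi,e)$ is a
\emph{gap} if:
\begin{itemize}
\item $e$ is a boundary edge, and $\psi$ is a partial colouring whose only
  uncoloured edge is $e$.
\item $\psi$ agrees with $\varphi$ on all inner edges.
\item $b(e)$ misses colour~1 in $\psi$.
\item Every boundary edge $f\neq e$ satisfies $\psi(f)=\varphi(f)$ or
  $\psi(f)>\ell(e)$.
\end{itemize}

\begin{lemma}
  \label{l:gap}
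  There is no gap.
\end{lemma}

\begin{proof}
  \setcounter{claim}{0}
  Suppose otherwise, and choose a gap $(\psi,e)$ for which $c=\ell(e)$ is
  minimum. By Lemma~\ref{l:level}, $1\leq c<k$.

  \begin{claim}
    \label{gap:c1}
    In $\psi$, no boundary edge has colour~1, and $a(e)$ misses $c$.
  \end{claim}

  A boundary edge $f\neq e$ has either colour $\varphi(f)$, which is not~1 by
  Lemma~\ref{l:level}, or a colour larger than $c$. Similarly, a coloured edge
  at $a(e)$ has either its colour in $\varphi$, which is not
  $c=m_\varphi(a(e))$, or a colour larger than $c$. \epc

  If $c=1$, then both ends of $e$ miss~1. Giving colour~1 to $e$ then
  contradicts Lemma~\ref{l:cross}. So $c\geq 2$.

  Let $P$ be the $c$-chain of $b(e)$ in $\psi$. Since $b(e)$ misses~1,
  Claim~\ref{gap:c1} allows us to apply Lemma~\ref{l:switch}. After switching
  $P$, the vertex $b(e)$ misses $c$, and $a(e)$ still misses $c$. We may
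  therefore give colour $c$ to $e$. Call $\psi^*$ the resulting partial
  colouring. It agrees with $\varphi$ on all inner edges.

  \begin{claim}
    \label{gap:c2}
    $P$ has exactly one exit $f$, and $\ell(f)<c$.
  \end{claim}

  If $P$ has no exit, then $\psi^*$ colours every edge of $G$ and contradicts
  Lemma~\ref{l:cross}. So by Lemma~\ref{l:switch}, $P$ has exactly one exit
  $f$. We have $\psi(f)=c=\ell(e)$, so the last condition in the definition of
  a gap forces $\varphi(f)=c$. By Lemma~\ref{l:level}, $\ell(f)<c$. \epc

  We check that $(\psi^*,f)$ is a gap. The only uncoloured edge of $\psi^*$ is
  $f$. The vertex $b(f)$ misses~1 after the switch by
  Lemma~\ref{l:switch}\ref{sw:2}, and it still does in $\psi^*$ because
  $c\neq 1$. The edge $e$ has colour $c>\ell(f)$. Every boundary edge $f'$
  other than $e$ and $f$ keeps its colour $\psi(f')$, which either equals
  $\varphi(f')$ or is larger than $c$, and hence larger than $\ell(f)$. So
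  $(\psi^*,f)$ is a gap, and Claim~\ref{gap:c2} contradicts the minimality
  of~$c$.
\end{proof}

A $k$-edge-colouring of $G$ is \emph{faithful} if it agrees with $\varphi$ on
all inner edges and all boundary edges. In particular, $\varphi$ is faithful.
By Lemma~\ref{l:level}, a faithful colouring gives colour~1 to no boundary
edge, so Lemma~\ref{l:switch} applies to it.

\begin{lemma}
  \label{l:faithful}
  Let $\psi$ be a faithful colouring.
  \begin{enumerate}[label=(\arabic*)]
  \item\label{fa:1} For every boundary edge $e$, colour~1 is present at $b(e)$.
  \item\label{fa:2} If $c\in\{2,\dots,k\}$ and $x\in B$ misses $1$ or $c$, then
    the $c$-chain of $x$ has no exit, and switching it yields a faithful
    colouring.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $b(e)$ misses~1, then uncolouring $e$ yields a gap, contrary to
  Lemma~\ref{l:gap}. This proves~\ref{fa:1}.

  For~\ref{fa:2}, let $\psi'$ be obtained by switching the $c$-chain of $x$.
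  Suppose that the chain has an exit $f$. By Lemma~\ref{l:switch}, $f$ is the
  only uncoloured edge of $\psi'$, and $b(f)$ misses~1. All other edges with an
  end in $A$ have their colours in $\varphi$. So $(\psi',f)$ is a gap, contrary
  to Lemma~\ref{l:gap}. Hence there is no exit, and $\psi'$ is faithful.
\end{proof}

\begin{lemma}
  \label{l:degree}
  For every boundary edge $e$, the vertex $b(e)$ has degree $k$.
\end{lemma}

\begin{proof}
  Otherwise $b(e)$ misses some colour $c\in\{1,\dots,k\}$ in $\varphi$, and
  $c\neq 1$ by Lemma~\ref{l:faithful}\ref{fa:1}. Switch the $c$-chain of
  $b(e)$. The result is faithful by Lemma~\ref{l:faithful}\ref{fa:2}, and $b(e)$
  misses~1 in it by Lemma~\ref{l:switch}\ref{sw:1}. This contradicts
  Lemma~\ref{l:faithful}\ref{fa:1}.
\end{proof}

Lemma~\ref{l:degree} is all that Theorem~\ref{T1} requires. The next lemma is
used for case~\ref{hyp:b} of Theorem~\ref{T3}.

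\begin{lemma}
  \label{l:fan}
  Suppose that $G$ is a graph. For every boundary edge $e$, the vertex $b(e)$
  has a neighbour of degree $k$.
\end{lemma}

\begin{proof}
  \setcounter{claim}{0}
  Set $b=b(e)$ and suppose that all neighbours of $b$ have degree less than $k$.
  A \emph{fan} for a faithful colouring $\psi$ is a sequence $x_0,\dots,x_t$,
  with $t\geq 0$, such that:
  \begin{itemize}
  \item $x_0,\dots,x_t$ are distinct neighbours of $b$, all in $B$.
  \item $\psi(bx_0)=1$.
  \item For $1\leq i\leq t$, the vertex $x_{i-1}$ misses $\psi(bx_i)$.
  \end{itemize}
  The two claims below hold for every faithful colouring $\psi$ and every fan
  $x_0,\dots,x_t$ for $\psi$.

  \begin{claim}
    \label{fan:c1}
    If $f$ is a boundary edge at $b$, then $\psi(f)$ is present at $x_t$.
  \end{claim}

  Suppose that $x_t$ misses $\psi(f)$. Uncolour $f$, give colour
  $\psi(bx_{i+1})$ to $bx_i$ for all $0\leq i<t$, and give colour $\psi(f)$ to
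  $bx_t$. The colours at $b$ remain distinct, and each $x_i$ receives a colour
  that it missed. So this is a partial colouring, in which $b$ misses~1.
  Together with $f$ it forms a gap, contrary to Lemma~\ref{l:gap}. \epc

  \begin{claim}
    \label{fan:c2}
    Colour~1 is present at $x_t$.
  \end{claim}

  Suppose that $x_t$ misses~1, and set $j=\psi(e)$, so that $j\geq 2$. By
  Lemma~\ref{l:faithful}\ref{fa:2}, the $j$-chain of $x_t$ has no exit. Since
  $e$ has colour $j$, this chain does not contain $b$. Switch it. We obtain a
  faithful colouring in which the edges at $b$ keep their colours and $x_t$
  misses $j$. None of $bx_1,\dots,bx_t$ has colour $1$ or $j$, so
  $x_0,\dots,x_t$ is still a fan. This contradicts Claim~\ref{fan:c1} with
  $f=e$. \epc

  By Lemma~\ref{l:degree}, all of $1,\dots,k$ are present at $b$ in $\varphi$.
  The edge of colour~1 at $b$ is not a boundary edge, so $\varphi$ has a fan.
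  Let $x_0,\dots,x_t$ be a longest one. The vertex $x_t$ has degree less than
  $k$, so it misses some $c\in\{1,\dots,k\}$, and $c\neq 1$ by
  Claim~\ref{fan:c2}. By Claim~\ref{fan:c1}, the edge of colour $c$ at $b$ has
  its other end in $B$. The fan cannot be made longer, so this end is $x_s$ for
  some $s$ with $1\leq s<t$. Thus both $x_{s-1}$ and $x_t$ miss $c$. Note that
  among the edges $bx_1,\dots,bx_t$, only $bx_s$ has its colour in $\{1,c\}$.

  Let $P$ be the $c$-chain of $x_t$ in $\varphi$, and let $\psi$ be obtained by
  switching $P$. By Lemmas~\ref{l:faithful}\ref{fa:2}
  and~\ref{l:switch}\ref{sw:1}, $\psi$ is faithful and $x_t$ misses~1 in $\psi$.
  There are three cases.

  \smallskip
  \noindent{\bf Case 1:} $b\in V(P)$.

  Then $bx_s$ is an edge of $P$, so $\psi(bx_s)=1$. Hence $x_s,\dots,x_t$ is a
  fan for $\psi$, contrary to Claim~\ref{fan:c2}.

  \smallskip
  \noindent{\bf Case 2:} $b\notin V(P)$ and $x_{s-1}\in V(P)$.

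  The edges at $b$ keep their colours, so $x_0,\dots,x_{s-1}$ is a fan for
  $\psi$. By Lemma~\ref{l:switch}\ref{sw:1}, $x_{s-1}$ misses~1 in $\psi$,
  contrary to Claim~\ref{fan:c2}.

  \smallskip
  \noindent{\bf Case 3:} $b\notin V(P)$ and $x_{s-1}\notin V(P)$.

  The edges at $b$ keep their colours and $x_{s-1}$ still misses $c$. So
  $x_0,\dots,x_t$ is a fan for $\psi$, again contrary to Claim~\ref{fan:c2}.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem~\ref{T3}]
  Choose an extension $\varphi$ of $\pi$ with $|A(\varphi)|$ maximum. Suppose
  that $\varphi$ is stuck. Since $A(\varphi)$ is non-empty and $G$ is connected,
  there is a boundary edge $e$. By Lemma~\ref{l:degree}, $b(e)$ has degree $k$,
  so~\ref{hyp:a} fails. If $G$ is a graph, then by Lemma~\ref{l:fan}, $b(e)$ has
  a neighbour of degree $k$, so~\ref{hyp:b} fails too. This is a contradiction.
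  Hence $A(\varphi)=V(G)$, and Lemma~\ref{l:order} provides a completing order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
  Set $k=\max\{\chi'(G),\Delta(G)+1\}$. Choose any edge $e$, and set $S=\{e\}$
  and $\pi(e)=1$. By permuting the colours of a $k$-edge-colouring of $G$, we
  see that $\pi$ has an extension. By Theorem~\ref{T3}\ref{hyp:a}, it has a
  completing order. Placing $e$ in front of this order gives a connected order
  of $E(G)$. The greedy algorithm gives colour~1 to $e$ and then uses no colour
  larger than $k$. So $\chi'_c(G)\leq k$. When $G$ is a graph, $k=\Delta(G)+1$
  by Theorem~\ref{th:vizing}, which gives the second sentence of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
  By Theorem~\ref{th:vizing}, $\chi'(G)=\Delta(G)$. The argument above, with
  $k=\Delta(G)$ and Theorem~\ref{T3}\ref{hyp:b}, gives
  $\chi'_c(G)\leq\Delta(G)$. The reverse inequality is clear.
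\end{proof}

\section{Conclusion}

We have shown that connected orders can cost an extra colour only for
multigraphs with $\chi'=\Delta$. By Theorem~\ref{T3}, the first edge of the
order and its colour may even be prescribed.

The proof is constructive, since the maximality of $|A(\varphi)|$ is used only
in Lemma~\ref{l:cross}. Under hypothesis~\ref{hyp:a} or~\ref{hyp:b}, start from
any extension $\varphi$ with $A(\varphi)\neq V(G)$. The proofs of
Section~\ref{S:3} find a gap after at most two switches. Each further switch
either lowers the level of the gap or leads to an extension with more reachable
vertices. So after at most $|V(G)|$ rounds of $O(k)$ switches,
Lemma~\ref{l:order} applies. A $(\Delta+1)$-edge-colouring of a graph can be
computed in polynomial time~\cite{MG92}, and therefore so can a connected order
on which the greedy algorithm uses at most $\Delta+1$ colours.

We leave two questions. The first asks whether Theorem~\ref{T2} holds under the
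full hypothesis of Theorem~\ref{th:vizing}.

\smallskip
\noindent\textbf{Open question 1.} Does $\chi'_c(G)=\Delta(G)$ hold for every
connected graph whose vertices of degree $\Delta(G)$ induce a forest?
\smallskip

For the second, let $\omega$ denote the clique number. The line graph of a
multigraph $G$ has a clique of size $\Delta(G)$, so by Theorem~\ref{T1} the
answer is positive for line graphs of multigraphs.

\smallskip
\noindent\textbf{Open question 2.} Does
$\chi_c(G)\leq\max\{\chi(G),\omega(G)+1\}$ hold for every connected claw-free
graph $G$?

\end{document}
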